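\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\R}{\mathcal R}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{{\rm d}}
\renewcommand{\phi}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\we}{\wedge}
\newcommand{\loc}{{\rm loc}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
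\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Nonlocal singular subspaces]{Nonlocal singular subspaces of Orlik--Solomon algebras have bounded dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{hyperplane arrangement, master function, resonance variety, completely reducible hypersurface, invariant hyperplane, foliation}
\subjclass[2020]{Primary 32S22; Secondary 14C20, 32S65, 52C35}

\begin{abstract}
Let $\A$ be an arrangement of hyperplanes in complex projective space, defined by linear forms $\alpha_1,\ldots,\alpha_n$, and let $A^1$ be its space of logarithmic one-forms. A subspace $D$ of $A^1$ has rank $p$ if $p$ is the greatest length of a nonzero wedge product of its elements. Suppose $D$ is maximal of rank $p\geq1$. We prove that, modulo the forms $\d\log(\alpha_i/\alpha_j)$ it contains, $D$ has dimension at most $4p^2(p+2)(1+\log p)^2$. The bound is independent of the arrangement and of the ambient dimension, and no bound below $p(p+3)/2$ is possible. For $p=1$ the existence of a bound is the theorem of Pereira and Yuzvinsky on the nonlocal components of the first resonance variety.

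The same bound holds for the first Betti number of the base of a nonlinear fibration of an arrangement complement, and for families of master functions whose nonlinear critical sets of codimension $p$ sweep out the complement. We also show that a linear system which maps projective space dominantly to $\P^p$, and has no linear first integral, has fewer than $p(p+1)(p+2)$ completely reducible members.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A=\{H_1,\ldots,H_n\}$ be an arrangement in the complex projective space $\P^\ell$, given by pairwise non-proportional linear forms $\alpha_1,\ldots,\alpha_n$, and let $U$ be its complement. Put $\omega_i=\d\log\alpha_i$. A weight $\la\in\C^n$ with $\sum_i\la_i=0$ determines a \emph{master function} and a one-form on $U$,
\[
\Phi_\la=\prod_{i=1}^n\alpha_i^{\la_i},\qquad
\omega_\la=\d\log\Phi_\la=\sum_{i=1}^n\la_i\omega_i .
\]
The zeros of $\omega_\la$ make up the critical set $\crit(\Phi_\la)$. The space $A^1$ of all $\omega_\la$ generates the Orlik--Solomon algebra $A^\cdot\cong H^\cdot(U,\C)$, see \cite{Br73}. The \emph{resonance variety} $\R^p(\A)$ is the set of $\omega\in A^1$ for which the complex $(A^\cdot,\omega\we-)$ has cohomology in degree $p$.

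In degree one there is a satisfactory theory. The components of $\R^1(\A)$ are the maximal subspaces $D\subseteq A^1$ of dimension at least two on which the product vanishes \cite{LY00}. Each comes from a pencil of hypersurfaces in which $\dim D+1$ members are unions of hyperplanes of $\A$ \cite{FY07}. Pencils of hyperplanes give the \emph{local} components, which can be arbitrarily large. All other components are small. Pereira and Yuzvinsky \cite{PY08} showed that they have dimension at most four, and this was lowered to three by Stipins \cite{St07} for nets and by Yuzvinsky \cite{Yu09} in general. Bounds for pencils on other varieties are given in \cite{CL21}.

Much less is understood in higher degrees, see \cite{De15,DU26}. Cohen, Denham, Falk and Varchenko \cite{CDFV} proposed to study subspaces on which longer products vanish. The \emph{rank} of $D\subseteq A^1$ is the largest $p$ for which $\bigwedge^pD\to A^p$ is nonzero, and $D$ is \emph{singular} if $\dim D>p$. When $D$ is rational, its master functions map $U$ dominantly to a variety $Y$ of dimension $p$. It is shown in \cite{CDFV} that, away from the singularities of this map and of $Y$, their critical sets are unions of fibers. The variety $Y$ replaces the base of the pencil, and one would like to know whether it is restricted in the same way. To our knowledge no bound on $\dim D$ of the kind just described was available for any $p\geq2$.

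In this paper we prove such a bound for every $p$. Let $D$ be maximal among the subspaces of rank $p$, and let $D_\loc$ be the span of the forms $\omega_i-\omega_j$ that lie in $D$. The space $D_\loc$ has a simple description: it is the direct sum of the spaces of forms supported on certain flats $X_1,\ldots,X_s$, with $\sum_j(\codim X_j-1)\leq p$. Our main result, Theorem~\ref{thm:main}, gives
\begin{equation}\label{eq:C}
\dim D/D_\loc\ \leq\ C(p):=4p^2(p+2)(1+\log p)^2 .
\end{equation}
Here $\log$ is the natural logarithm, and we set $C(0)=0$. There is no hypothesis on $\A$, on $\ell$, or on the singularities of $Y$, and $D$ need not be rational. Thus in every rank, all but a bounded part of a maximal singular subspace is local.

Suppose, for instance, that $U$ maps dominantly to a smooth variety $Y$ of dimension $p$, and that no ratio $\alpha_i/\alpha_j$ is locally constant on the general fiber. It follows that $b_1(Y)\leq C(p)$. There is a similar bound on the size of a family of master functions whose critical sets have codimension $p$ and sweep out $U$. For $Y=\P^p$ the argument gives more: the corresponding linear system has fewer than $p(p+1)(p+2)$ completely reducible members (Theorem~\ref{thm:linear}). For $p=1$ this is exactly the bound of \cite{PY08}.

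The proof has three steps. First we bound the number of invariant hyperplanes of a polynomial vector field. Invariant hyperplanes are also the key in \cite{PY08}, but the determinant normally used to count them may vanish identically in our situation. We use instead an induction based on an inequality of de Borbon and Panov \cite{dBP24,dBP26}. Next we deduce that $p(p+2)K_{\bar Y}+B$ is negative on the image of a general line, where $B$ is the boundary of a smooth compactification $\bar Y$ of $Y$. Finally we show that this negativity limits the number of logarithmic forms on $\bar Y$. That step is a Wronskian estimate in the spirit of \cite{BM86}, carried out along a foliation whose leaves are algebraic by a theorem of Campana and P\u aun \cite{CP19}.

The result has two limitations. We do not determine the optimal bound, which lies between $p(p+3)/2$ and $C(p)$. Also, for $p\geq2$ not all of $\R^p(\A)$ is accounted for by singular subspaces of rank at most $p$ \cite{CDFV}, and we do not treat the remainder. Example~\ref{ex:quadric} shows that the bound on families of master functions fails when the critical sets are confined to a proper subvariety.

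The paper is organized as follows. In Section~\ref{sec:local} we describe the local part of a subspace, show how to remove it, and give examples. Section~\ref{sec:fields} contains the bound on invariant hyperplanes. In Section~\ref{sec:base} we prove the inequality for the canonical class and apply it to linear systems. In Section~\ref{sec:bound} we prove the main theorem and draw the consequences for resonance and critical sets.

\section{Singular subspaces, local forms, and level sets}\label{sec:local}

Write $\P^\ell=\P(V)$. Forms on $U$ are identified with their pullbacks to $V$. A \emph{flat} is an intersection $X\subseteq V$ of kernels of some of the $\alpha_i$. We denote by $\A_X$ the set of hyperplanes containing $X$, and by $A^1(\A_X)$ the space of forms $\omega_\la\in A^1$ with $\la$ supported on $\A_X$.

\subsection{The local part}
The rank of a subspace $D\subseteq A^1$ equals the dimension of its span over the function field $\C(U)$. It is also the largest dimension of $D(x)=\{\omega(x)\mid\omega\in D\}$, for $x\in U$.

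\begin{definition}
The \emph{saturation} of $D$ is the set of forms in $A^1$ that lie in the $\C(U)$-span of $D$. We call $D$ \emph{saturated} if it equals its saturation. In that case $D_\loc$ denotes the span of the forms $\omega_i-\omega_j$ belonging to $D$. An arbitrary subspace is \emph{nonlocal} if its saturation contains no form $\omega_i-\omega_j$ with $i\neq j$.
\end{definition}

The saturation is the largest subspace that contains $D$ and has the same rank. Every subspace of a nonlocal subspace is nonlocal.

The following lemma will be used here and again in Section~\ref{sec:fields}. For a subspace $E\subseteq V^*$ and $x\in V$, put $E^x=\{\beta\in E\mid\beta(x)=0\}$.

\begin{lemma}\label{lem:linear}
Let $\theta$ be a rational vector field on $V$, and let $k_1,\ldots,k_s$ be distinct rational functions. For each $j$ let $E_j\subseteq V^*$ be a subspace of dimension $t_j+1\geq1$ such that $\theta(\beta)=k_j\beta$ for all $\beta\in E_j$. Let $\Pi_x\subseteq V$ be the common kernel of $E_1^x,\ldots,E_s^x$. Then, for general $x$, the field $\theta$ is tangent to $\Pi_x$, and $\codim\Pi_x=t_1+\cdots+t_s$.
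\end{lemma}

\begin{proof}
Tangency follows from the equations $\theta(\beta)=k_j\beta$. We must show that the sum of the spaces $E_j^x$ is direct. Choose $\epsilon_j\in E_j$ with $\epsilon_j(x)=1$. Near $x$, the natural rational map $\rho\colon V\dashrightarrow\prod_j\P(E_j^*)$ is given by the functions $\beta/\epsilon_j$ with $\beta\in E_j^x$, and its fiber through $x$ is $\Pi_x$. Since $x$ is general, $\rho$ is a submersion from a neighborhood of $x$ onto a submanifold.

Suppose $\sum_j\beta_j=0$ with $\beta_j\in E_j^x$. The function $g=\sum_j\beta_j/\epsilon_j$ factors through $\rho$, and $\d g(x)=0$. Hence $\d g$ vanishes along the fiber, that is,
\[
\sum_j\frac{\beta_j}{\epsilon_j(y)}=0\qquad\text{for all $y\in\Pi_x$ near $x$.}
\]
The restrictions of the $\epsilon_j$ to $\Pi_x$ are pairwise non-proportional, because $\theta$ is tangent to $\Pi_x$ and $\theta(\epsilon_i/\epsilon_j)(x)=k_i(x)-k_j(x)\neq0$ for $i\ne j$. Their reciprocals are therefore linearly independent, and every $\beta_j$ is zero.
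\end{proof}

\begin{proposition}\label{prop:local}
Let $D\subseteq A^1$ be saturated of rank $p$, and let $t=\rank D_\loc$.
\begin{enumerate}
\item There are flats $X_1,\ldots,X_s$ such that
\[
D_\loc=\bigoplus_{j=1}^sA^1(\A_{X_j})\qquad\text{and}\qquad t=\sum_{j=1}^s(\codim X_j-1).
\]
\item If $D\neq D_\loc$, then restriction to a suitable linear subspace of $\P^\ell$ identifies $D/D_\loc$ with a nonlocal subspace of rank $p-t$ for the restricted arrangement.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $i\sim i'$ if $\omega_i-\omega_{i'}\in D$. This is an equivalence relation. Since $D$ is saturated, $i\sim i'$ holds if and only if $\theta(\alpha_i)/\alpha_i=\theta(\alpha_{i'})/\alpha_{i'}$ for every rational vector field $\theta$ on $V$ annihilated by $D$. So a class contains every index $m$ for which $\alpha_m$ lies in the span of the forms of that class. The classes with at least two elements thus have the form $\A_{X_1},\ldots,\A_{X_s}$, and $D_\loc$ is the stated direct sum.

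Let $E_j$ be the span of the forms in the $j$th class. A general $\theta$ annihilated by $D$ gives different values of $\theta(\alpha_i)/\alpha_i$ on different classes, so Lemma~\ref{lem:linear} applies. For $y\in U$ we have $D_\loc(y)=\sum_jE_j^y$. This proves (i).

Now take $x$ general and let $\Pi=\P(\Pi_x)$. For $y\in\Pi$ near $x$ we have $E_j^y=E_j^x$, so the conormal space of $\Pi$ at $y$ is $D_\loc(y)\subseteq D(y)$. Hence $D|_\Pi$ has rank $p-t$. If $i\not\sim i'$, then $(\omega_i-\omega_{i'})(y)\notin D(y)$ for all $y$ near $x$. So $(\omega_i-\omega_{i'})|_\Pi$ is not in the saturation of $D|_\Pi$, and in particular $H_i\cap\Pi\neq H_{i'}\cap\Pi$. If $i\sim i'$, then $H_i\cap\Pi=H_{i'}\cap\Pi$. It follows that $D|_\Pi$ is nonlocal and that the kernel of restriction to $\Pi$ is $D_\loc$.
\end{proof}

\subsection{Forms vanishing on a subvariety}
A subspace of $A^1$ is \emph{rational} if it is spanned by forms $\omega_\la$ with $\la\in\mathbb Z^n$. Call $x\in U$ \emph{very general} if $\dim D(x)=\rank D$ for every rational subspace $D$. This excludes countably many proper closed subsets, so every nonempty open subset of $U$ contains very general points. For an irreducible subvariety $Z\subseteq U$, let $D_Z$ be the space of $\omega\in A^1$ whose pullback to the smooth locus of $Z$ is zero.

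\begin{lemma}\label{lem:DZ}
The subspace $D_Z$ is rational. If $Z$ contains a very general point, then $D_Z$ is saturated and $\rank D_Z\leq\codim Z$.
\end{lemma}

\begin{proof}
Let $\tilde Z$ be a smooth projective model of $Z$. The residue of $\omega_\la$ along a prime divisor $F\subset\tilde Z$ is $\sum_i\la_i\operatorname{ord}_F(\alpha_i/\alpha_1)$. The vanishing of all these residues defines a rational subspace containing $D_Z$. For an integral $\la$ in that subspace, $\Phi_\la$ has no zeros or poles on $\tilde Z$, so it is constant there. Hence the two subspaces are equal.

If $Z$ contains a very general point, then $\dim D_Z(y)=\rank D_Z$ for all $y$ in a dense open set of smooth points of $Z$. At these points $D_Z(y)$ lies in the conormal space of $Z$, and it contains the value of every form in the saturation of $D_Z$. Both assertions follow.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:monomial}
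Fix $d\geq2$, and let $\A$ be the arrangement in $\P^{p+1}$ defined by the product of the polynomials
\[
F_{ij}=x_i^d-x_j^d,\qquad 0\leq i<j\leq p+1 .
\]
These polynomials span a linear system of dimension $p$, which maps $\P^{p+1}$ dominantly to $\P^p$. The forms $\d\log(F_{ij}/F_{01})$ therefore span a subspace $D$ of rank $p$, and
\[
\dim D=\binom{p+2}{2}-1=\frac{p(p+3)}2 .
\]
A general fiber is parametrized locally by $x_i=(c_i+u)^{1/d}$, with distinct constants $c_i$. These functions of $u$ have different branch points, so they are linearly independent. No component of a general fiber lies in a hyperplane, and $D$ is nonlocal.
\end{example}

\begin{example}\label{ex:hessian}
The pencil of cubics spanned by $x^3+y^3+z^3$ and $xyz$ contains four triangles, whose twelve sides form the Hessian arrangement. The ratios of the four cubics give a nonlocal subspace of rank one and dimension three. By \cite{Yu09} this is the largest possible dimension in rank one.
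\end{example}

\section{Invariant hyperplanes of vector fields}\label{sec:fields}

In this section $V=\C^N$, and $\theta$ is a vector field on $V$ whose coefficients are homogeneous polynomials of degree $e+1$, with $e\geq0$. The hyperplane $\ker\alpha$ is \emph{invariant} if $\theta(\alpha)=k\alpha$ for a polynomial $k$, called its \emph{cofactor}. Two invariant hyperplanes have the same cofactor exactly when $\theta$ annihilates the ratio of their equations.

The equation of every invariant hyperplane divides the extactic determinant $\det(\theta^{j-1}(x_i))_{1\leq i,j\leq N}$. If the determinant is nonzero, there are consequently at most $\binom N2e+N$ such hyperplanes, see \cite{Pe01,LM07}. But the determinant vanishes whenever the orbits of $\theta$ lie in hyperplanes, and this can happen when no ratio of linear forms is a first integral. The foliation of $\P^3$ by the secant lines of a twisted cubic is an example. We need a bound that covers such fields.

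\subsection{Large restrictions}
Consider $n$ distinct hyperplanes $H_i=\ker\alpha_i$ in $V$. For $H$ among them, let $n_H$ be the number of distinct subspaces $H\cap H_i$ with $H_i\neq H$. The next statement is a special case of the inequality of de Borbon and Panov \cite{dBP24}. We recall their short proof from \cite{dBP26}.

\begin{lemma}\label{lem:welch}
Let $N\geq3$. Suppose every subspace $W\subset V^*$ with $0<\dim W<N$ contains fewer than $n\dim W/N$ of the $\alpha_i$. Then some $H$ satisfies
\[
n_H\geq\frac{N-2}{N}\,n+1 .
\]
\end{lemma}

\begin{proof}
The hypothesis says that the points $[\alpha_i]\in\P(V^*)$ form a stable configuration. By the Kempf--Ness theorem \cite{KN79}, see also \cite[Proposition~2.5]{dBP26}, there is a Hermitian inner product on $V^*$ for which the orthogonal projections $P_i$ onto the lines $\C\alpha_i$ have sum $(n/N)\,\mathrm{Id}$. Hence $\sum_{i\neq j}\operatorname{tr}(P_iP_j)=n^2/N-n$.

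Let $L$ run over the two-dimensional subspaces spanned by pairs of the $\alpha_i$, and let $m_L$ be the number of $\alpha_i$ in $L$. The Hermitian operator $\sum_{\alpha_i\in L}P_i$ has rank two and trace $m_L$, so its square has trace at least $m_L^2/2$. Since $\sum_Lm_L(m_L-1)=n(n-1)$, we get
\[
\frac{n^2}N-n\ \geq\ \sum_L\Bigl(\frac{m_L^2}2-m_L\Bigr)=\frac{n(n-1)}2-\frac12\sum_Lm_L .
\]
Thus $\sum_Hn_H=\sum_Lm_L\geq n^2(N-2)/N+n$.
\end{proof}

\subsection{Counting cofactors}
Define
\[
f(1,e)=1,\qquad f(2,e)=e+2,\qquad f(N,e)=N(N-2)e+N\quad(N\geq3).
\]
Note that $f(N,e)/N$ is nondecreasing in $N$, and that $f(m+1,e)\leq m^2e+m+1$ for $m\geq1$.

\begin{theorem}\label{thm:fields}
If $H_1,\ldots,H_n$ are invariant hyperplanes of $\theta$ with pairwise distinct cofactors $k_1,\ldots,k_n$, then $n\leq f(N,e)$.
\end{theorem}

\begin{proof}
We use induction on $N$ and, for fixed $N$, on $e$. The case $N=1$ is trivial. If $N=2$ and $n\geq2$, then $\theta$ is not a multiple of the Euler field, so $x_1\theta(x_2)-x_2\theta(x_1)$ is a nonzero form of degree $e+2$. It is divisible by each $\alpha_i$, whence $n\leq e+2$. If $e=0$, the $\alpha_i$ are eigenvectors of a linear map with distinct eigenvalues, so $n\leq N$. Now let $N\geq3$ and $e\geq1$, and suppose that $n>f(N,e)$.

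We claim first that
\begin{equation}\label{eq:flats}
\#\{i\mid\alpha_i\in W\}\leq f(\dim W,e)\qquad\text{whenever } 0\neq W\subsetneq V^* .
\end{equation}
Let $P$ be a general complement to $W^\perp$ in $V$. Restrict $\theta$ to $P$ and project its values to $P$ along $W^\perp$. For the resulting field on $P$, each $H_i\cap P$ with $\alpha_i\in W$ is invariant, with cofactor $k_i|_P$. These cofactors are distinct because $P$ is general. So \eqref{eq:flats} follows by induction.

By \eqref{eq:flats} and the monotonicity of $f(N,e)/N$, Lemma~\ref{lem:welch} applies. After renumbering, $H=H_n$ satisfies
\begin{equation}\label{eq:large}
n_H>\frac{N-2}N\,f(N,e)+1=(N-2)^2e+N-1 .
\end{equation}
The $n_H$ hyperplanes $H\cap H_i$ of $H$ are invariant for $\theta|_H$. Sort them into classes according to their cofactors. Let $c$ be the number of classes, and let $n_1,\ldots,n_s$ be the sizes of those with at least two members. The equations of the members of the $j$th such class span a subspace $E_j\subseteq H^*$, of dimension $t_j+1\geq2$. Put $t=\sum_jt_j$. By Lemma~\ref{lem:linear}, through a general point $x\in H$ there passes a linear subspace $\Pi_x\subseteq H$ to which $\theta$ is tangent, and
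\[
\dim\Pi_x=m+1,\qquad\text{where } m=N-2-t\geq0 .
\]

Suppose $m=0$. Then $\theta|_H$ is proportional to the Euler field $\theta_E$. As $\dim H\geq2$, the factor of proportionality is a polynomial. So we can write $\theta=g\,\theta_E+\alpha_n\theta'$, where $g$ and the coefficients of $\theta'$ are homogeneous of degree $e$. For $i<n$ we have $\alpha_n\theta'(\alpha_i)=(k_i-g)\alpha_i$. Thus $H_1,\ldots,H_{n-1}$ are invariant for $\theta'$, with distinct cofactors $(k_i-g)/\alpha_n$. By induction $n\leq f(N,e-1)+1\leq f(N,e)$, a contradiction.

Suppose $m\geq1$. Take one hyperplane from each class and intersect it with $\Pi_x$. These hyperplanes do not contain $x$, and their cofactors take distinct values at $x$. Induction, applied to $\theta|_{\Pi_x}$, gives $c\leq m^2e+m+1$. The preimage of $E_j$ in $V^*$ has dimension $t_j+2\leq N-m<N$. It contains $\alpha_n$ and at least $n_j$ other forms $\alpha_i$. So \eqref{eq:flats} gives $n_j+1\leq f(t_j+2,e)$, that is,
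\[
n_j-1\leq t_j(t_j+2)e+t_j .
\]
Adding these estimates and using $m\geq1$, we find
\[
n_H=c+\sum_{j=1}^s(n_j-1)\leq(m^2+t^2+2t)e+m+t+1\leq(m+t)^2e+m+t+1 .
\]
Since $m+t=N-2$, this contradicts \eqref{eq:large}.
\end{proof}

\begin{example}
Let $\theta=\sum_ix_i^{e+1}\partial/\partial x_i$, with $e\geq1$. The hyperplanes $x_i=0$ and $x_i=\zeta x_j$, for $i<j$ and $\zeta^e=1$, are invariant and have distinct cofactors. There are $\binom N2e+N$ of them. So Theorem~\ref{thm:fields} is sharp for $N\leq3$, and sharp within a factor of two for all $N$.
\end{example}

\section{The canonical class of the base}\label{sec:base}

Let $\bar Y$ be a smooth projective variety of dimension $p\geq1$, and let $\phi\colon\P^\ell\dashrightarrow\bar Y$ be a dominant rational map, with $\ell>p$. A \emph{first integral} of $\phi$ is a nonconstant rational function on $\P^\ell$ that is locally constant on the general fiber. It is \emph{linear} if it is a ratio of two linear forms. A general line misses the indeterminacy locus of $\phi$, and we let $\gamma$ be the class of its push-forward to $\bar Y$. This class is \emph{movable}: it has nonnegative degree on every effective divisor.

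\subsection{The degree of the boundary}

\begin{theorem}\label{thm:base}
Let $B\subset\bar Y$ be a reduced divisor with simple normal crossings. Suppose that every prime divisor of $\P^\ell$ mapped by $\phi$ into $B$ is a hyperplane, and that no ratio of the equations of two of these hyperplanes is a first integral of $\phi$. Then
\[
0\leq B\cdot\gamma<p(p+2)\,(-K_{\bar Y}\cdot\gamma).
\]
In particular $p(p+2)K_{\bar Y}+B$ is not pseudo-effective.
\end{theorem}

\begin{proof}
Write $\phi^*B=\sum_{i=1}^nm_iH_i$ with all $m_i\geq1$ and $H_i=\{\alpha_i=0\}$. Put $a=-K_{\bar Y}\cdot\gamma$ and $b=B\cdot\gamma=\sum_im_i$.

We may assume $\ell=p+1$. Indeed, for $i\neq j$ the map $(\phi,\alpha_i/\alpha_j)$ has generic rank $p+1$, and so does its restriction to a general linear subspace of dimension $p+1$. Such a subspace dominates $\bar Y$ and meets the indeterminacy locus in codimension at least two. So restriction to it preserves the hypotheses and the class $\gamma$.

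Put $N=p+2$. Pulling back $p$-forms gives a nonzero section of $\Omega^p_{\P^\ell}(a)\cong T_{\P^\ell}(a-N)$. It is defined at first on the domain of $\phi$, and it extends because the complement has codimension at least two. Let $z$ be the degree of its divisor of zeros. After dividing by an equation of this divisor we have a section $\theta$ of $T_{\P^\ell}(e)$ with no zeros in codimension one, where
\[
e=a-N-z\geq-1 .
\]
In particular $a>0$. We represent $\theta$ by a homogeneous vector field of degree $e+1$ on $\C^N$. At a general point it spans the kernel of $\d\phi$.

Each $H_i$ is invariant. Otherwise $\theta$ would be transverse to $H_i$ at a general point of $H_i$. Since $\phi$ is regular there and constant along the orbits, a whole neighborhood of that point would be mapped into $B$, contrary to dominance. The cofactors of the $H_i$ are distinct by hypothesis.

Choose local coordinates on $\bar Y$ in which $B=\{y_1\cdots y_r=0\}$. The pullback of the logarithmic form $\d y_1\we\cdots\we\d y_p/(y_1\cdots y_r)$ has at most a simple pole along $H_i$. Hence the pullback of $\d y_1\we\cdots\we\d y_p$ vanishes along $H_i$ to order at least $m_i-1$. Therefore $z\geq b-n$, that is,
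\begin{equation}\label{eq:ram}
b\leq a+n-N-e .
\end{equation}
If $e=-1$, all cofactors vanish, so $n\leq1$ and $b<a$. If $e\geq0$, Theorem~\ref{thm:fields} gives $n\leq p(p+2)e+N$. Since $e<a$, it follows from \eqref{eq:ram} that
\[
b\leq a+\bigl(p(p+2)-1\bigr)e<p(p+2)\,a .\qedhere
\]
\end{proof}

\subsection{Linear systems}
A hypersurface is \emph{completely reducible} if its equation is a product of linear forms, possibly with repetitions.

\begin{theorem}\label{thm:linear}
Consider a linear system of dimension $p\geq1$ on $\P^\ell$, without fixed components. Suppose the associated map $\P^\ell\dashrightarrow\P^p$ is dominant and has no linear first integral. Then the system has fewer than $p(p+1)(p+2)$ completely reducible members.
\end{theorem}

\begin{proof}
The hypotheses force $\ell>p$. We use induction on $p$, and write $\nu=p(p+2)$. Let $\B$ be an arrangement of $k$ hyperplanes in $\P^p$ corresponding to completely reducible members.

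Let $X\subset\P^p$ be a nonempty intersection of hyperplanes of $\B$, of codimension $c_X\geq2$, and let $m_X$ be the number of hyperplanes of $\B$ containing it. There is no such $X$ when $p=1$. The hyperplanes of $\P^p$ through $X$ give a subsystem of dimension $c_X-1<p$. With its fixed part removed, this subsystem satisfies the hypotheses of the theorem. Hence
\begin{equation}\label{eq:mult}
m_X<(c_X-1)c_X(c_X+1)\leq\nu\,(c_X-1).
\end{equation}

Let $\pi\colon\bar Y\to\P^p$ be obtained by blowing up the proper transforms of all these $X$, in order of increasing dimension. The reduced preimage $B$ of $\B$ has simple normal crossings \cite{DP95}. Let $h$ be the pullback of the hyperplane class, and $E_X$ the exceptional prime divisor belonging to $X$. Then
\[
K_{\bar Y}=-(p+1)h+\sum_X(c_X-1)E_X,\qquad B=kh-\sum_X(m_X-1)E_X .
\]
By \eqref{eq:mult}, the class $\nu K_{\bar Y}+B-\bigl(k-\nu(p+1)\bigr)h$ is effective.

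A prime divisor of $\P^\ell$ that is mapped into $B$ is a component of a completely reducible member. So Theorem~\ref{thm:base} applies, and
\[
\bigl(k-\nu(p+1)\bigr)\,h\cdot\gamma\leq(\nu K_{\bar Y}+B)\cdot\gamma<0 .
\]
As $h\cdot\gamma>0$, we conclude that $k<\nu(p+1)$.
\end{proof}

\subsection{Examples}

\begin{example}[Example~\ref{ex:monomial}, continued]
The system spanned by the $F_{ij}$ satisfies the hypotheses of Theorem~\ref{thm:linear} and has at least $\binom{p+2}2$ completely reducible members. So for $p=2$ the largest possible number of such members lies between $6$ and $23$.
\end{example}

\begin{example}[Example~\ref{ex:hessian}, continued]
For a pencil of degree $d$ with $k$ completely reducible members, $a=2d$ and $b=kd$. Theorem~\ref{thm:base} then reads $k<6$, as in \cite{PY08}. For the Hessian pencil $a=6$, $e=3$ and $b=n=12$. Both Theorem~\ref{thm:fields} and \eqref{eq:ram} hold with equality.
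\end{example}

\section{The dimension bound}\label{sec:bound}

For a general base $\bar Y$, Theorem~\ref{thm:base} does not directly limit the number of components of $B$, since many of them may have degree zero on $\gamma$. We count logarithmic forms instead, by comparing the poles of their jets with the slopes of the tangent bundle.

\subsection{Slopes}
Let $\gamma$ be a movable class on a smooth projective variety $\bar Y$. A torsion-free sheaf $\E$ has degree $\deg\E=c_1(\E)\cdot\gamma$ and, if nonzero, slope $\deg\E/\rank\E$. Let $\mu_{\max}(\E)$ be the largest slope of a nonzero subsheaf, and $\mu_{\min}(\E)=-\mu_{\max}(\E^*)$ the smallest slope of a nonzero torsion-free quotient. These numbers depend only on the restriction of $\E$ to the complement of a closed set of codimension two. A \emph{foliation} is a saturated subsheaf of $T_{\bar Y}$ closed under the Lie bracket.

We need the following results. For the first two, see \cite{GKP16} or \cite[Section~2]{CP19}. The third is \cite[Theorem~1.1]{CP19}.

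\begin{theorem}\label{thm:slopes}
With the notation above:
\begin{enumerate}
\item every torsion-free sheaf has a Harder--Narasimhan filtration;
\item $\mu_{\max}$ and $\mu_{\min}$ are additive on reflexive tensor products;
\item if $\G$ is a foliation with $\mu_{\min}(\G)>0$, then its leaves are algebraic, so that the general leaf is open in a fiber of a rational map.
\end{enumerate}
\end{theorem}

Symmetric and exterior powers are direct summands of tensor powers. So (ii) gives $\mu_{\max}(\Sym^m\G^*)\leq-m\,\mu_{\min}(\G)$ and $\mu_{\min}(\bigwedge^2\G)\geq2\mu_{\min}(\G)$, the powers being taken modulo torsion.

\subsection{Jets along a foliation}

\begin{proposition}\label{prop:jets}
Let $B\subset\bar Y$ be a reduced divisor with simple normal crossings, and $W$ a finite-dimensional space of closed one-forms on $\bar Y$ with logarithmic poles along $B$. Let $\G$ be a foliation with $\mu=\mu_{\min}(\G)>0$. Suppose $B\cdot\gamma\leq\kappa\mu$, with $\kappa\geq1$. Then the restriction of $W$ to a general leaf of $\G$ has dimension at most $\kappa(1+\log2\kappa)$.
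\end{proposition}

\begin{proof}
We work on the open set where $\G$ is a subbundle, whose complement has codimension at least two. Let $\DD_m$ be the left $\OO$-module of differential operators generated by the products $\xi_1\cdots\xi_r$, where $1\leq r\leq m$ and the $\xi_i$ are local sections of $\G$. Put $\DD_0=0$. Since $\G$ is closed under the bracket, $\DD_m/\DD_{m-1}\cong\Sym^m\G$. The duals $J_m=\DD_m^*$ are therefore vector bundles, with exact sequences
\[
0\longrightarrow\Sym^m\G^*\longrightarrow J_m\longrightarrow J_{m-1}\longrightarrow0 .
\]

An operator $P\in\DD_m$ annihilates constants, so it can be applied to a local primitive of a form $\omega\in W$. Denote the result by $P[\omega]$. Explicitly, $(\xi_1\cdots\xi_r)[\omega]=\xi_1\cdots\xi_{r-1}(\omega(\xi_r))$. The map $P\mapsto P[\omega]$ is a rational section $j_m\omega$ of $J_m$, regular off $B$. Along a component of $B$ the residue of $\omega$ is a constant. The section $j_m\omega$ has a pole of order at most $m$ along that component, and no pole if the residue is zero.

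Let $\E_m\subseteq J_m$ be the saturated subsheaf whose generic fiber is spanned by the $j_m\omega$. Write $R_m$ for its rank, and put $h_m=R_m-R_{m-1}$. The projection maps $\E_m$ onto a subsheaf of full rank in $\E_{m-1}$. Its kernel is a subsheaf of $\Sym^m\G^*$ of rank $h_m$. Hence $\deg\E_m\leq\deg\E_{m-1}-mh_m\mu$, and so
\[
\deg\E_m\leq-\mu S_m,\qquad\text{where } S_m=\sum_{i=1}^mih_i .
\]

For a lower bound, choose $R_m$ forms in $W$ whose $m$-jets are generically independent. The wedge product of these jets is a nonzero rational section of $\det\E_m$, regular off $B$. Fix a component of $B$. After a constant change of basis, which only rescales the wedge product, at most one of the chosen forms has a nonzero residue along it. So the wedge product has a pole of order at most $m$ there. Thus $\deg\E_m\geq-m\,B\cdot\gamma$, and we obtain
\begin{equation}\label{eq:S}
S_m\leq\kappa m\qquad\text{for all } m\geq1 .
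\end{equation}

Let $M\geq0$ be the least integer with $h_{M+1}=0$, and put $R=R_M$. We claim that the restriction of $W$ to a general leaf has dimension at most $R$. Choose $\eta_1,\ldots,\eta_R\in W$ whose $M$-jets are generically independent. Since $R_{M+1}=R$, for each $\omega\in W$ there are rational functions $c_r$ such that
\[
P[\omega]=\sum_{r=1}^Rc_r\,P[\eta_r]\qquad\text{for all } P\in\DD_{M+1}.
\]
Take $P\in\DD_M$ and $\xi\in\G$. Apply $\xi$ to the identity for $P$ and subtract the identity for $\xi P$. This gives $\sum_r\xi(c_r)P[\eta_r]=0$ for all $P\in\DD_M$, so $\xi(c_r)=0$. The $c_r$ are thus constant on leaves. The identity for $P=\xi$ says that $\omega=\sum_rc_r\eta_r$ on a general leaf, which proves the claim.

If $M=0$ then $R=0$. Otherwise $h_1,\ldots,h_M\geq1$, so $M(M+1)/2\leq S_M\leq\kappa M$ and $M<2\kappa$. Summation by parts and \eqref{eq:S} now give
\[
R=\sum_{m=1}^M\frac{S_m-S_{m-1}}m=\frac{S_M}M+\sum_{m=1}^{M-1}\frac{S_m}{m(m+1)}\leq\kappa\sum_{m=1}^M\frac1m\leq\kappa(1+\log2\kappa).\qedhere
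\]
\end{proof}

\subsection{Singular subspaces}
Recall the function $C(p)$ of \eqref{eq:C}. Since $C(p)/p$ is increasing,
\begin{equation}\label{eq:convex}
C(p-j)+\frac jp\,C(p)\leq C(p)\qquad\text{for } 1\leq j\leq p .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\A$ be any arrangement of hyperplanes in $\P^\ell$, and let $D\subseteq A^1$ be a subspace of rank $p$.
\begin{enumerate}
\item If $D$ is nonlocal, then $\dim D\leq C(p)$.
\item If $D$ is saturated and $t=\rank D_\loc$, then $\dim D/D_\loc\leq C(p-t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (ii) follows from (i) and Proposition~\ref{prop:local}. We prove (i) by induction on $p$. If $p=0$ then $D=0$, so assume $p\geq1$. Then $p<\ell$, since otherwise the saturation of $D$ would be all of $A^1$.

First we reduce to the case where $D$ is rational, by an argument going back to Ax \cite{Ax71}. Choose $\eta_1,\ldots,\eta_p\in D$ with $\eta_1\we\cdots\we\eta_p\neq0$. Write each element of a basis of $D$ as $\sum_rc_r\eta_r$, with rational functions $c_r$. The forms are closed, so $\sum_r\d c_r\we\eta_r=0$. Multiplying by all but one of the $\eta_r$, we see that every $\d c_r$ lies in the $\C(U)$-span of $D$. Hence the rational map $c$ given by all of these coefficients has generic rank $p'\leq p$. Take a very general point at which $c$ is regular of rank $p'$ and the $\eta_r$ are independent. Let $Z$ be the component of the fiber of $c$ through that point. By Lemma~\ref{lem:DZ}, $D_Z$ is rational and has rank at most $p'$.

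Suppose $p'<p$. The restrictions of $\eta_1,\ldots,\eta_p$ to $Z$ span $D|_Z$ over $\C$. Applying the induction hypothesis to $D\cap D_Z$, we get $\dim D\leq p+C(p-1)\leq C(p)$. If instead $p'=p$, the differentials of the coefficients span the same space as $D$, so $D\subseteq D_Z$. Then $D_Z$ has rank $p$ and the same saturation as $D$, and we may replace $D$ by $D_Z$.

So let $D$ have a basis $\d\log\Phi_1,\ldots,\d\log\Phi_q$, where the $\Phi_r$ are master functions with integral weights. Let $Y$ be the closure of the image of $(\Phi_1,\ldots,\Phi_q)\colon U\to(\C^*)^q$. It has dimension $p$. Choose a projective resolution $\bar Y$ of the closure of $Y$ in $\P^q$, such that the complement $B$ of the preimage of $Y$ has simple normal crossings. We obtain a dominant rational map $\phi\colon\P^\ell\dashrightarrow\bar Y$. The logarithmic differentials of the coordinates of $(\C^*)^q$ span a space $W$ of closed forms with logarithmic poles along $B$, and $\phi^*W=D$.

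A prime divisor that meets $U$ is not mapped into $B$. Since $D$ is nonlocal, no $\alpha_i/\alpha_{i'}$ is a first integral of $\phi$. So Theorem~\ref{thm:base} applies. With $a=-K_{\bar Y}\cdot\gamma$, it gives $a>0$ and $B\cdot\gamma<p(p+2)a$.

Let $\mu_1\geq\cdots\geq\mu_p$ be the Harder--Narasimhan slopes of $T_{\bar Y}$, each repeated according to the rank of its graded piece. Their sum is $a$. Put $\tau=1+\log p$, so that $1+\frac12+\cdots+\frac1p\leq\tau\leq p$. Then there is an index $j$ with
\[
\mu_j\geq\frac a{j\tau},
\]
and we take the largest one. Either $j=p$ or $\mu_{j+1}<\mu_j$. Thus the filtration has a term $\G$ of rank $j$, and $\mu_{\min}(\G)=\mu_j>0$. This term is a foliation. Indeed, for $1<j<p$ the map $\bigwedge^2\G\to T_{\bar Y}/\G$ induced by the bracket is zero because $2\mu_j>\mu_{j+1}$, and for $j=1$ or $j=p$ it is zero trivially.

We apply Proposition~\ref{prop:jets} with $\kappa=p(p+2)j\tau$. As $2\kappa\leq6p^4$, we have $1+\log2\kappa\leq4\tau$. So the restriction of $W$ to a general leaf has dimension at most
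\[
4p(p+2)j\tau^2=\frac jp\,C(p).
\]
By Theorem~\ref{thm:slopes}(iii), the general leaves are open in the fibers of a rational map $g$ from $\bar Y$ onto a variety of dimension $p-j$. Choose a very general point of $U$ at which $\phi$ and $g\circ\phi$ are submersions, and whose image lies on a general leaf. Let $Z'$ be the component of the fiber of $g\circ\phi$ through this point. Then $D|_{Z'}$ has dimension at most $\frac jpC(p)$. The kernel $D\cap D_{Z'}$ of the restriction is nonlocal, and it has rank at most $\codim Z'=p-j$ by Lemma~\ref{lem:DZ}. By induction and \eqref{eq:convex},
\[
\dim D\leq C(p-j)+\frac jp\,C(p)\leq C(p).\qedhere
\]
\end{proof}

By Example~\ref{ex:monomial}, $C(p)$ cannot be replaced by any number smaller than $p(p+3)/2$.

\subsection{Resonance, fibrations, and critical sets}
Call $\A$ \emph{$p$-generic} if every set of at most $p+1$ of the $\alpha_i$ is linearly independent. This is no condition when $p=1$. For a $p$-generic arrangement, every singular subspace of rank $p$ is contained in $\R^p(\A)$ \cite{CDFV}. In this case the dichotomy between local and small components of $\R^1(\A)$ carries over unchanged to singular subspaces.

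\begin{corollary}
Let $\A$ be $p$-generic and let $D\subseteq A^1$ have rank $p\geq1$. Then either $D\subseteq A^1(\A_X)$ for a flat $X$ of codimension $p+1$, or $\dim D\leq C(p)$.
\end{corollary}

\begin{proof}
We may assume $D$ is saturated, and we use the notation of Proposition~\ref{prop:local}. If some $X_j$ has codimension $p+1$, then $s=1$ and $t=p$, so $D=A^1(\A_{X_j})$ by Theorem~\ref{thm:main}(ii). Otherwise each $X_j$ has codimension at most $p$, and it lies on exactly $\codim X_j$ hyperplanes. Then $\dim D_\loc=t$, and $\dim D\leq t+C(p-t)\leq C(p)$.
\end{proof}

\begin{corollary}
Let $\phi\colon U\to Y$ be a dominant morphism to a smooth quasi-projective variety of dimension $p$. If no $\alpha_i/\alpha_j$ with $i\neq j$ is locally constant on the general fiber, then $b_1(Y)\leq C(p)$.
\end{corollary}

\begin{proof}
A smooth compactification of $Y$ is unirational, so its first Betti number is zero. Hence $H^1(Y,\C)$ is spanned by the forms $\d\log u$, where $u$ is a unit on $Y$. Each unit pulls back to a constant multiple of a master function. So these forms pull back injectively to a subspace of $A^1$. That subspace has rank at most $p$, and it is nonlocal by hypothesis.
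\end{proof}

\begin{corollary}\label{cor:crit}
Let $T\subseteq A^1$ and $I\subseteq T\times U$ be irreducible subvarieties, with $I$ dominating both $T$ and $U$. Suppose that for each $(\omega_\la,x)\in I$ there is an irreducible subvariety $Z\subseteq\crit(\Phi_\la)$ through $x$, of codimension at most $p$ in $U$, on which no $\alpha_i/\alpha_j$ with $i\neq j$ is constant. Then the linear span of $T$ has dimension at most $C(p)$.
\end{corollary}

\begin{proof}
Choose $(\omega_\la,x)\in I$ so that $x$ is very general, and so that every rational subspace containing $\omega_\la$ contains $T$. This excludes only countably many proper closed subsets of $I$. We have $\omega_\la\in D_Z$. By Lemma~\ref{lem:DZ}, $D_Z$ is rational, so it contains $T$, and it is saturated of rank at most $p$. It contains no $\omega_i-\omega_j$ with $i\neq j$, so it is nonlocal. Now apply Theorem~\ref{thm:main}.
\end{proof}

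The last example shows that $I$ must be assumed to dominate $U$.

\begin{example}\label{ex:quadric}
Let $m\geq4$. Choose distinct numbers $a_1,\ldots,a_m$ and distinct numbers $b_1,\ldots,b_m$. In affine coordinates $x,y,z$ on $\P^3$, put $u=z-xy$ and
\[
f_{ij}=z-b_jx-a_iy+a_ib_j=u+(x-a_i)(y-b_j).
\]
The $f_{ij}$ define an arrangement of $m^2$ tangent planes to the quadric $u=0$. Let $T$ be the space of forms $\omega_\la$ for which the matrix $(\la_{ij})$ has all row and column sums zero. It has dimension $(m-1)^2$. At the affine points of the quadric that lie in $U$,
\[
\omega_\la=\sum_{i,j}\frac{\la_{ij}}{(x-a_i)(y-b_j)}\,\d u=\frac{G_\la(x,y)}{\prod_i(x-a_i)\prod_j(y-b_j)}\,\d u .
\]
As $\omega_\la$ ranges over $T$, the numerator $G_\la$ ranges over all polynomials of degree at most $m-2$ in each variable. For general $\la$, the equations $u=G_\la=0$ define an irreducible curve of critical points that lies in no plane. So the hypotheses of Corollary~\ref{cor:crit} hold with $p=2$, except that the curves sweep out only the quadric, and the dimension of $T$ is unbounded.
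\end{example}

\begin{thebibliography}{99}

\bibitem{Ax71}
J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.

\bibitem{dBP24}
M.~de Borbon and D.~Panov, \emph{A Miyaoka--Yau inequality for hyperplane arrangements in $\mathbb{CP}^n$}, arXiv:2411.09573.

\bibitem{dBP26}
M.~de Borbon and D.~Panov, \emph{The Hirzebruch quadratic form of a hyperplane arrangement and flat logarithmic connections}, arXiv:2601.15430.

\bibitem{Br73}
E.~Brieskorn, \emph{Sur les groupes de tresses}, S\'eminaire Bourbaki 1971/72, Lecture Notes in Math. 317, Springer, 1973, 21--44.

\bibitem{BM86}
W.~D. Brownawell and D.~W. Masser, \emph{Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. \textbf{100} (1986), 427--434.

\bibitem{CP19}
F.~Campana and M.~P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{129} (2019), 1--49.

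\bibitem{CL21}
J.~I. Cogolludo and A.~Libgober, \emph{Free quotients of fundamental groups of smooth quasi-projective varieties}, Proc. Edinb. Math. Soc. \textbf{64} (2021), 924--946.

\bibitem{CDFV}
D.~Cohen, G.~Denham, M.~Falk, and A.~Varchenko, \emph{Vanishing products of one-forms and critical points of master functions}, arXiv:1010.3743.

\bibitem{DP95}
C.~De Concini and C.~Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

\bibitem{De15}
G.~Denham, \emph{Higher resonance varieties of matroids}, arXiv:1503.05177.

\bibitem{DU26}
G.~Denham and P.~Udanshive, \emph{Resonance varieties of Schubert arrangements}, arXiv:2611.01246.

\bibitem{FY07}
M.~Falk and S.~Yuzvinsky, \emph{Multinets, resonance varieties, and pencils of plane curves}, Compos. Math. \textbf{143} (2007), 1069--1088.

\bibitem{GKP16}
D.~Greb, S.~Kebekus, and T.~Peternell, \emph{Movable curves and semistable sheaves}, Int. Math. Res. Not. IMRN (2016), no.~2, 536--570.

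\bibitem{KN79}
G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Algebraic Geometry (Copenhagen, 1978), Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem{LY00}
A.~Libgober and S.~Yuzvinsky, \emph{Cohomology of the Orlik--Solomon algebras and local systems}, Compositio Math. \textbf{121} (2000), 337--361.

\bibitem{LM07}
J.~Llibre and J.~C. Medrado, \emph{On the invariant hyperplanes for $d$-dimensional polynomial vector fields}, J. Phys. A \textbf{40} (2007), 8385--8391.

\bibitem{Pe01}
J.~V. Pereira, \emph{Vector fields, invariant varieties and linear systems}, Ann. Inst. Fourier (Grenoble) \textbf{51} (2001), 1385--1405.

\bibitem{PY08}
J.~V. Pereira and S.~Yuzvinsky, \emph{Completely reducible hypersurfaces in a pencil}, Adv. Math. \textbf{219} (2008), 672--688.

\bibitem{St07}
J.~Stipins, \emph{On finite $k$-nets in the complex projective plane}, Ph.D. thesis, University of Michigan, 2007.

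\bibitem{Yu09}
S.~Yuzvinsky, \emph{A new bound on the number of special fibers in a pencil of curves}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1641--1648.

\end{thebibliography}

\end{document}
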